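\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}[1]{\mathcal{P}_{#1}}
\newcommand{\free}[1]{\mathsf{Free}(#1)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title[The dichotomy for classes of countable graphs]{An elementary proof of the dichotomy for classes of countable graphs}
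\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C57, 03E15; Secondary 05C63, 05C60}
\keywords{Cographs, bi-interpretability, Borel reducibility, computable embeddability condition}

\begin{abstract}
Cipriani, Fokina, Harrison-Trainor, Ko and Rossegger proved that the countable graphs omitting a finite induced subgraph $\G$ are on top for effective bi-interpretability unless $\G$ embeds in the four-vertex path. In the exceptional case all of these graphs satisfy the computable embeddability condition, and the class is not on top even for infinitary bi-interpretability. We give a short proof of this dichotomy that uses neither modular decomposition nor marker gadgets. The structural side rests on the fact that two non-adjacent vertices of a cograph are separated by their common neighbors. For the other side, we code a graph by subdividing the edges of a complete graph into paths of two lengths. We also recover the classification under Borel reducibility.
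\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a finite graph $\G$, write
\[
\free{\G}=\{\cH : \cH \text{ is a graph on $\omega$ with no induced copy of } \G\}.
\]
The behavior of this class depends on whether $\G$ is an induced subgraph of $\Pa4$, the path on four vertices. Graphs with no induced $\Pa4$ are called \emph{cographs}. Their special role has long been known in finite combinatorics. The finite $\G$-free graphs are well-quasi-ordered by embeddability exactly when $\G$ embeds in $\Pa4$~\cite{Dam}, and for every other $\G$ their isomorphism problem is as hard as that of all finite graphs~\cite{BC}.

Cipriani, Fokina, Harrison-Trainor, Ko and Rossegger found the same dividing line in computable structure theory. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[\cite{CFHKR}]\label{thm:main}
Let $\G$ be a finite graph.
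\begin{itemize}
\item If $\G$ is an induced subgraph of $\Pa4$, then
  \begin{itemize}
  \item all members of $\free\G$ satisfy the computable embeddability condition, and $\free\G$ is $\Sigma$-small;
  \item no member of $\free\G$ has automorphism group $\Z_3$, and $\free\G$ is on top for neither effective nor infinitary bi-interpretability.
  \end{itemize}
\item Otherwise,
  \begin{itemize}
  \item some member of $\free\G$ fails the computable embeddability condition, and $\free\G$ is not $\Sigma$-small;
  \item $\free\G$ is on top for both effective and infinitary bi-interpretability.
  \end{itemize}
\end{itemize}
\end{theorem}

The proof in~\cite{CFHKR} has two long parts, and we replace both. The first excludes $\Z_3$. It starts from the correspondence between countable cographs and densely labeled ramified meet-trees~\cite{CD,HPW}, shows that certain modules are definable, bi-interprets each cograph with its tree, and then finds an involution by exchanging two branches. We keep the group $\Z_3$ and the idea of the exchange, but find the two pieces in the graph itself. They are connected components of what remains after deleting the common neighbors of two vertices.

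The second part codes an arbitrary graph into a $\G$-free one. Replacing edges by long paths is an old device; see~\cite{BC}, and~\cite{CF} for existential interpretations using decorated paths. In~\cite{CFHKR}, three kinds of rigid gadgets are attached to the paths to mark vertices, edges and non-edges. We use bare paths, of length $k$ for edges and $k+1$ for non-edges. Decoding is then an exact left inverse of coding, and all the required identities between functors follow from one uniqueness statement. Table~\ref{table} compares the two proofs.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|l|l|}\hline
Step & In~\cite{CFHKR} & Here\\ \hline
Computable types & labeled well-quasi-ordering, quoted & the case needed, proved directly\\ \hline
Excluding $\Z_3$ & bi-interpretation with decomposition trees & deleting common neighbors\\ \hline
Coding graphs & paths with three kinds of gadgets & paths of two lengths\\ \hline
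Coding trees & decomposition trees & comparability graphs\\ \hline
\end{tabular}
\medskip
\caption{The ingredients of the two proofs. The last row concerns only Borel reducibility.}
\label{table}
\end{table}

For the computability of existential types we claim no new method. As in~\cite{CFHKR}, which follows Richter~\cite{Ric} and Montalb\'an~\cite{Mon}, we deduce it from a well-quasi-ordering theorem. That theorem is due to Damaschke~\cite{Dam} and, with labels, to Atminas and Lozin~\cite{AL}. We prove the case we need, together with the splitting theorem of Seinsche~\cite{Sei} behind it. The unions of cycles that give uncountably many types are taken from~\cite{CFHKR}.

Thus we assume nothing about cographs. The only outside results used for Theorem~\ref{thm:main} are Ramsey's theorem for pairs and the standard fact, also used in~\cite{CFHKR}, that a class is on top for effective bi-interpretability once the class of all graphs reduces to it. With the results of Friedman and Stanley~\cite{FS} on graphs and trees, we also recover the classification in~\cite{CFHKR} of the classes $\free\G$ that are on top for Borel reducibility.

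Section~\ref{sec:prel} contains three elementary lemmas on graphs. Section~\ref{sec:simple} treats existential types (Theorem~\ref{thm:types}). Section~\ref{sec:rich} treats bi-interpretability (Theorems~\ref{thm:z3} and~\ref{thm:top}), which completes the proof of Theorem~\ref{thm:main}, and Borel reducibility (Theorem~\ref{thm:borel}).

\section{Notation and preliminaries}\label{sec:prel}

Graphs are nonempty, undirected and without loops. The domain of $\A$ is written $A$, and members of our classes of infinite structures have domain $\omega$. We write $\A\hookrightarrow\B$ if $\A$ is isomorphic to an induced substructure of $\B$. Paths and cycles need not be induced unless we say so, and their length is their number of edges. The set of common neighbors of $a$ and $b$ is $N(a,b)$.

Passing from $\cH$ to its complement $\overline{\cH}$ exchanges $\free\G$ and $\free{\overline\G}$. This operation is quantifier-free definable, is its own inverse, and leaves isomorphisms unchanged. So each property of classes studied below holds for both classes or for neither. Since $\overline{\Pa4}\cong\Pa4$, the complement of a cograph is a cograph.

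The following familiar observation is our one tool for analyzing cographs, finite or infinite.

\begin{lemma}\label{lem:sep}
Let $a,b$ be distinct non-adjacent vertices of a cograph $\cH$. Every walk from $a$ to $b$ contains a common neighbor of $a$ and $b$. Equivalently, $a$ and $b$ lie in different components of $\cH-N(a,b)$.
\end{lemma}

\begin{proof}
Take a shortest path from $a$ to $b$ that uses only vertices of the walk. It is induced, so it has fewer than four vertices. Hence it has exactly three, and the middle one is in $N(a,b)$.
\end{proof}

\begin{lemma}[Seinsche~\cite{Sei}]\label{lem:split}
A finite cograph $\cH$ with at least two vertices can be partitioned into two nonempty sets with either all edges or no edges between them.
\end{lemma}

\begin{proof}
If $\cH$ is complete, any partition works. Otherwise choose distinct non-adjacent $a,b$ with $W=N(a,b)$ as small as possible. By Lemma~\ref{lem:sep}, $\cH-W$ is disconnected, so we are done if $W$ is empty. If not, take any $x\notin W$ and pick $y$ in another component of $\cH-W$. Then $N(x,y)\subseteq W$, and minimality gives $N(x,y)=W$. So all edges between $W$ and $H\setminus W$ are present.
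\end{proof}

The last lemma is folklore; see~\cite[Section 4.7]{BC}.

\begin{lemma}\label{lem:cycle}
If a finite graph $\G$ is not an induced subgraph of $\Pa4$, then $\G$ or $\overline\G$ contains a cycle.
\end{lemma}

\begin{proof}
Suppose that both are forests, on $n$ vertices. Counting edges gives $\binom n2\le 2(n-1)$, so $n\le4$. If $n=4$, equality holds and both are trees. The complement of a star is disconnected, so $\G\cong\Pa4$. If $n\le3$, then $\G$ is neither a triangle nor the complement of one, and every other graph of this size embeds in $\Pa4$.
\end{proof}

\section{\texorpdfstring{Structurally simple classes $\free\G$}{Structurally simple classes Free(G)}}\label{sec:simple}

The \define{existential type} of a possibly empty tuple $\bar a$ in $\A$ is the set of finitary existential formulas true of $\bar a$ in $\A$.

\begin{definition}[see \cite{Ric,Mon}]
A structure satisfies the \define{computable embeddability condition} if the existential type of each of its tuples is computable. A class is \define{$\Sigma$-small} if, taken together, the tuples in its members have only countably many existential types.
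\end{definition}

An \define{$r$-colored graph} is a graph with $r$ unary predicates $U_1,\dots,U_r$. Embeddings must preserve these predicates and their negations. An infinite sequence of structures is \define{bad} if no term embeds in a later term. The next lemma is a special case of~\cite[Theorem 2]{AL}. We prove it by the minimal bad sequence argument of Nash-Williams~\cite{NW}. Because we split each graph into just two parts, neither Higman's lemma nor Kruskal's theorem is needed.

\begin{lemma}\label{lem:wqo}
For each $r\in\omega$, there is no bad sequence of finite $r$-colored cographs.
\end{lemma}

\begin{proof}
Suppose that there is one. Choose $\cH_0,\cH_1,\dots$ in turn, with $\cH_n$ of least size such that $\cH_0,\dots,\cH_n$ begins a bad sequence. The resulting sequence is bad, so only finitely many terms have a single vertex. Split each other term $\cH_n$ into colored induced subgraphs $\X_n$ and $\Y_n$ by Lemma~\ref{lem:split}. Fix an infinite set $I$ of indices on which the same alternative of that lemma holds.

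For $i<j$ in $I$ we cannot have both $\X_i\hookrightarrow\X_j$ and $\Y_i\hookrightarrow\Y_j$, since the union of the two embeddings would embed $\cH_i$ in $\cH_j$. By Ramsey's theorem and symmetry, we may assume that $\X_{n_0},\X_{n_1},\dots$ is bad for some $n_0<n_1<\cdots$ in $I$. Then
\[
\cH_0,\dots,\cH_{n_0-1},\X_{n_0},\X_{n_1},\dots
\]
is also bad, because $\cH_i\hookrightarrow\X_{n_j}$ implies $\cH_i\hookrightarrow\cH_{n_j}$. This contradicts the minimality of $\cH_{n_0}$.
\end{proof}

\begin{theorem}\label{thm:types}
The following conditions on a finite graph $\G$ are equivalent:
\begin{enumerate}
\item[(i)] all members of $\free\G$ satisfy the computable embeddability condition;
\item[(ii)] $\free\G$ is $\Sigma$-small;
\item[(iii)] $\G$ is an induced subgraph of $\Pa4$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are countably many computable sets, so (i) implies (ii).

Suppose that (iii) fails. By Lemma~\ref{lem:cycle} and complementation, we may assume that $\G$ contains a cycle. For each infinite set $I$ of integers greater than $|G|$, form the disjoint union of one cycle of each length in $I$. This graph is in $\free\G$, and it satisfies the existential sentence ``there is a cycle of length $n$'' exactly when $n\in I$. So (ii) fails.

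Now assume (iii), and let $\bar a=(a_1,\dots,a_r)$ be a tuple in $\A\in\free\G$. Expand $\A$ to an $r$-colored cograph $\A^*$ by setting $U_i=\{a_i\}$. Consider the finite $r$-colored cographs that do not embed in $\A^*$ and are minimal with this property under embeddability. By Lemma~\ref{lem:wqo}, they form a finite list up to isomorphism. A finite $r$-colored graph embeds in $\A^*$ if and only if it is a cograph and no member of this list embeds in it. This is a decidable condition.

For quantifier-free $\theta$, we have $\A\models\exists\bar y\,\theta(\bar a,\bar y)$ if and only if the sentence
\[
\exists\bar x\,\exists\bar y\,\bigl(U_1(x_1)\wedge\dots\wedge U_r(x_r)\wedge\theta(\bar x,\bar y)\bigr)
\]
holds in some $r$-colored graph that has at most $r+|\bar y|$ vertices and embeds in $\A^*$. We can check the finitely many candidates, so (i) holds.
\end{proof}

\section{\texorpdfstring{Structurally rich classes $\free\G$}{Structurally rich classes Free(G)}}\label{sec:rich}

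All classes in this section are closed under isomorphism. We begin with the weakest notion of reduction.

\begin{definition}[\cite{FS}]
A \define{Borel reduction} from $\CC$ to $\DD$ is a Borel map $\Phi\colon\CC\to\DD$ such that $\A\cong\A'$ if and only if $\Phi(\A)\cong\Phi(\A')$. A class is \define{on top for Borel reducibility} if every class of countable structures in a countable language has a Borel reduction to it.
\end{definition}

A \define{simple tree} is a partial order with a least element in which the predecessors of each node form a finite chain. Friedman and Stanley~\cite{FS} showed that graphs and simple trees are on top for Borel reducibility, and that isomorphism of graphs is not a Borel relation. To code trees we use their comparability graphs, which were studied by Wolk~\cite{Wol}.

\begin{theorem}\label{thm:trees}
The class of cographs is on top for Borel reducibility.
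\end{theorem}

\begin{proof}
For a simple tree $\T$, let $\Phi(\T)$ be the graph on $T$ in which distinct nodes are adjacent when they are comparable. The map $\Phi$ is Borel and preserves isomorphism. Let $N[v]$ consist of $v$ and its neighbors, and note that $u\preceq v$ implies $N[v]\subseteq N[u]$. The two middle vertices of an induced $\Pa4$ would violate this, so $\Phi(\T)$ is a cograph.

Call $u$ and $v$ \define{twins} if $N[u]=N[v]$. If they are not twins, then
\begin{equation}\label{eq:order}
u\prec v\iff N[v]\subsetneq N[u],
\end{equation}
since the right side makes $u$ and $v$ comparable and rules out $v\preceq u$. Each twin class is a chain of order type at most $\omega$, so its order type is determined by its size. An isomorphism $\Phi(\T)\to\Phi(\T')$ maps twin classes onto twin classes. Replace it on each class by the order-preserving bijection with the same image. By~\eqref{eq:order}, the result is an isomorphism $\T\to\T'$.
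\end{proof}

For bi-interpretability we use the same functorial definition as~\cite{CFHKR}. Its equivalence with the syntactic one is proved in~\cite{HMMM,HMM}. Regard each class as a category whose arrows are the isomorphisms. A functor $F$ is \define{computable} if $F(\A)$ is uniformly computable from $\A$, and $F(h)$ is uniformly computable from $\A$, $h$ and $\A'$ for each $h\colon\A\to\A'$.

\begin{definition}\label{def:cbf}
A \define{CBF-reduction} from $\CC$ to $\DD$ consists of
\begin{enumerate}
\item computable functors $F\colon\CC\to\DD$ and $R\colon\hat\DD\to\CC$, where $\hat\DD$ is the closure of $F(\CC)$ under isomorphism;
\item natural isomorphisms $\Lambda^\A\colon RF(\A)\to\A$ and $\Gamma^\B\colon FR(\B)\to\B$, uniformly computable from $\A\in\CC$ and $\B\in\hat\DD$ respectively, such that $F(\Lambda^\A)=\Gamma^{F(\A)}$ and $R(\Gamma^\B)=\Lambda^{R(\B)}$.
\end{enumerate}
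A class is \define{on top for effective bi-interpretability} if every Borel class of countable structures in a computable language has a CBF-reduction to it. Using Borel operators in place of computable ones gives the weaker property of being \define{on top for infinitary bi-interpretability}.
\end{definition}

CBF-reductions compose, and the class of all graphs is on top for effective bi-interpretability (see~\cite[Section 1]{HMMM}, based on~\cite{HKSS}). In both the computable and the Borel version, $F$ is an equivalence between the categories $\CC$ and $\hat\DD$. In particular, it is a Borel reduction and $\Aut(F(\A))\cong\Aut(\A)$.

\begin{theorem}\label{thm:z3}
A cograph with an automorphism of order three also has one of order two. Hence no cograph has automorphism group $\Z_3$, and no class of cographs is on top for infinitary bi-interpretability.
\end{theorem}

\begin{proof}
Let $f$ be an automorphism of order three of a cograph $\cH$, and let $a\mapsto b\mapsto c\mapsto a$ be an orbit of size three. This orbit is a clique or an independent set. After complementing if necessary, it is independent. Put $W=N(a,b)$.

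We first show that $f(W)=W$. Suppose that some $w\in W$ is not adjacent to $c$. Then $f(w)$ is adjacent to $b$ and $c$ but not to $a$. The walk
\[
a,\ w,\ b,\ f(w),\ c
\]
contains no common neighbor of $a$ and $c$, contrary to Lemma~\ref{lem:sep}. So $W$ is the set of vertices adjacent to all of $a,b,c$, and this set is invariant under $f$.

Let $A$ and $B$ be the components of $\cH-W$ containing $a$ and $b$. They are distinct by Lemma~\ref{lem:sep}, and $f(A)=B$. Given $x\in A$ and $w\in W$, walk from $x$ to $a$ inside $A$, then to $w$, then to $b$. The only neighbor of $b$ on this walk is $w$, so $x$ is adjacent to $w$ by Lemma~\ref{lem:sep}. Thus, for every vertex of $A$, its set of neighbors outside $A$ is exactly $W$. Applying $f$ gives the same statement for $B$. Therefore the map that is $f$ on $A$, $f^{-1}$ on $B$, and the identity elsewhere is an automorphism of order two.

Finally, the disjoint union of a directed triangle and a one-way infinite directed path has automorphism group $\Z_3$. Since reductions preserve automorphism groups, the class of directed graphs does not reduce to any class of cographs.
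\end{proof}

\begin{theorem}\label{thm:top}
The following conditions on a finite graph $\G$ are equivalent:
\begin{enumerate}
\item[(i)] $\free\G$ is on top for effective bi-interpretability;
\item[(ii)] $\free\G$ is on top for infinitary bi-interpretability;
\item[(iii)] $\G$ is not an induced subgraph of $\Pa4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:z3}. Assume (iii). By Lemma~\ref{lem:cycle} and complementation, we may assume that $\G$ contains a cycle. Let $k=|G|\ge3$. We give a CBF-reduction from the class of all graphs to $\free\G$.

\step{Coding.} Given a graph $\cH$ on $\omega$, build $F(\cH)$ as follows. The even numbers are its \define{branch vertices}. For each $i<j$, join $2i$ to $2j$ by a path with new inner vertices, called a \define{thread}. The thread has length $k$ if $i$ and $j$ are adjacent in $\cH$, and length $k+1$ otherwise. We treat the pairs in a fixed computable order and use successive odd numbers as inner vertices. Then $F(\cH)$ has domain $\omega$ and is uniformly computable from $\cH$.

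Inner vertices have degree two, so every cycle, and every path between two branch vertices, consists of whole threads. In particular, every cycle has length at least $3k>|G|$. Hence $F(\cH)\in\free\G$.

\step{Decoding.} Let $\B$ be a copy of some $F(\cH)$. Its branch vertices are those of degree at least three. Since $2k>k+1$, its threads are exactly the paths of length $k$ or $k+1$ whose ends both have degree at least three. This is an existential condition, so threads are preserved by isomorphisms and can be enumerated from $\B$. To decide whether a vertex is a branch vertex, wait for a thread containing it and see whether it is an end. We can therefore compute, uniformly from $\B$, the increasing list $b_0<b_1<\cdots$ of branch vertices and the thread between any two of them.

Let $R(\B)$ be the graph on $\omega$ in which $i\ne j$ are adjacent when the thread from $b_i$ to $b_j$ has length $k$. For an isomorphism $g\colon\B\to\B'$, let $R(g)(i)=j$ when $g(b_i)=b'_j$, where $b'_0<b'_1<\cdots$ is the list for $\B'$. Then $R$ is a computable functor, and $RF(\cH)=\cH$.

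\step{Unique lifting.} Every isomorphism $h\colon R(\B)\to R(\B')$ equals $R(g)$ for exactly one isomorphism $g\colon\B\to\B'$, which we call its \define{lift}. Indeed, $g$ must map the thread from $b_i$ to $b_j$, vertex by vertex, onto the thread from $b'_{h(i)}$ to $b'_{h(j)}$. These threads have equal length, and every vertex and edge lies on a thread, so this rule does define an isomorphism. It also computes $g$ uniformly from $\B$, $h$ and $\B'$.

\step{The reduction.} For $h\colon\cH\to\cH'$, let $F(h)\colon F(\cH)\to F(\cH')$ be the lift of $h$. Now $RF$ is the identity on both objects and arrows, so we take $\Lambda^\cH=\id_\cH$. Let $\Gamma^\B\colon FR(\B)\to\B$ be the lift of the identity map from $RFR(\B)=R(\B)$ to $R(\B)$. All these maps are uniformly computable, and $R(\Gamma^\B)=\Lambda^{R(\B)}$ by construction. Definition~\ref{def:cbf} further requires
\[
F(\id)=\id,\qquad F(h'\circ h)=F(h')\circ F(h),\qquad g\circ\Gamma^\B=\Gamma^{\B'}\circ FR(g),\qquad F(\Lambda^\cH)=\Gamma^{F(\cH)}.
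\]
In each equation the two sides have the same image under $R$, namely $\id$, $h'\circ h$, $R(g)$ and $\id$, respectively. By uniqueness of lifts, all four equations hold.
\end{proof}

Theorems~\ref{thm:types}, \ref{thm:z3} and~\ref{thm:top} together prove Theorem~\ref{thm:main}. The classification under Borel reducibility now follows as in~\cite{CFHKR}.

\begin{theorem}\label{thm:borel}
For a finite graph $\G$, the class $\free\G$ is on top for Borel reducibility if and only if $\G$ is an induced subgraph of neither $\Pa3$ nor $\overline{\Pa3}$, where $\Pa3$ is the path on three vertices. In particular, among the classes $\free\G$, the cographs alone are on top for Borel reducibility without being on top for effective bi-interpretability.
\end{theorem}

\begin{proof}
The induced subgraphs of $\Pa3$ and of $\overline{\Pa3}$ are exactly the proper induced subgraphs of $\Pa4$. If $\G$ is not one of them, apply Theorem~\ref{thm:trees} when $\G\cong\Pa4$ and Theorem~\ref{thm:top} otherwise.

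If $\G$ is one of them, we may assume by complementation that $\G\hookrightarrow\Pa3$. Every member of $\free\G$ is then a disjoint union of cliques. Two such graphs are isomorphic exactly when they have equally many components of each size $n\le\omega$. This is a Borel condition, so the class of all graphs has no Borel reduction to $\free\G$. The last assertion follows by comparison with Theorem~\ref{thm:top}.
\end{proof}

\end{document}
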